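\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\uu}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hull}[1]{\overline{\conv(\uu(#1))}}

\begin{document}
\title{Convex hulls of unitary orbits of arbitrary elements in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $A$ be a unital nuclear $C^*$-algebra and let $x,y$ be arbitrary elements, or tuples of elements, of $A$. We compute the distance from $y$ to the convex hull of the unitary orbit of $x$ in terms of matrix ranges attached to the ideals and traces of $A$. The formula holds in every unital $C^*$-algebra if $y$ lies in a nuclear subalgebra. For simple nuclear $A$ with a tracial state, membership in the closed convex hull depends only on noncommutative distributions. Among exact simple $C^*$-algebras of tracial rank zero, traces decide membership only in the nuclear ones. We also show that in a McDuff II$_1$ factor the norm closed convex hull of every unitary orbit is $\sigma$-weakly closed. For these factors, this answers a question going back to Hiai and Nakamura. Finally, membership is undecidable for non-normal elements of the CAR algebra.
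\end{abstract}

\section{Introduction}

A self-adjoint matrix $y$ is an average of unitary conjugates of a self-adjoint matrix $x$ exactly when its eigenvalues are majorized by those of $x$ (see \cite{Ho}). Equivalently, some unital trace preserving completely positive map carries $x$ to $y$. There is a parallel statement for normal matrices.

Hiai and Nakamura \cite{HN} developed the self-adjoint theory in von Neumann algebras. Normal elements and commuting tuples in II$_1$ factors were treated in \cite{Hi} and \cite{AM}. One result of \cite{HN} is that, for a self-adjoint element of a $\sigma$-finite von Neumann algebra, the convex hull of the orbit has the same norm closure and $\sigma$-weak closure. Whether this holds for arbitrary elements has remained open (see \cite[p.~36]{HN} and \cite{PS}).

In $C^*$-algebras, the self-adjoint case was studied in \cite{Sk} and \cite{NS}, and settled by Ng, Robert and Skoufranis \cite{NRS}. Hu and Lin \cite{HL} proved that the criterion by completely positive maps holds for normal elements of simple $C^*$-algebras with tracial rank zero. Without normality that criterion already fails for matrices (\cite{HM1}, \cite{KS}). Kennedy and Skoufranis \cite{KS} recently characterized the order on tuples of matrices given by trace preserving maps. The convex hull of the orbit gives a different order. For non-normal elements of $C^*$-algebras, the closest result we know is the formula in \cite{ART} for the distance between two such hulls, which does not decide whether a given element lies in one of them.

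In this paper we remove normality. To each ideal $I$ and each lower semicontinuous trace $\tau$ of $A$ we attach sets $W_n^I(x)$ and $W_n^\tau(x)$ of $n\times n$ matrices. The first is Arveson's matrix range \cite{Ar} of $x+I$. The second is a matrix version of the Ky Fan sums of eigenvalues. Our main result (see \ref{main}) is that, for all $x,y$ in a unital nuclear $C^*$-algebra,
\[
\dist\big(y,\conv(\uu(x))\big)=\sup_{W}\ \sup_{c\in W(y)}\dist\big(c,\conv W(x)\big),
\]
where $W$ runs through all the $W_n^I$ and $W_n^\tau$. No simplicity, comparison, rank or $K$-theoretic condition is imposed. It is enough that $y$ lie in a nuclear subalgebra, so $A$ and $x$ may be arbitrary if $y$ is normal.

When $A$ is simple and has a tracial state, the distance can be computed in the tracial factors of $A$ (see \ref{simple}). For nuclear $A$ this yields a description by noncommutative distributions, in which a martingale condition replaces the doubly stochastic matrix (see \ref{law}). It also yields a Birkhoff theorem for $A$ (see \ref{birk}). Two results show the limits of such descriptions. For exact simple algebras of tracial rank zero, the tracial description of all the hulls is equivalent to nuclearity (see \ref{converse}). In the CAR algebra, no algorithm decides membership (see \ref{undec}).

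By a separate argument, we answer the question on the two closures affirmatively for all McDuff II$_1$ factors (see \ref{mcduff}). Hence the description by distributions holds, in norm, for all elements of the hyperfinite II$_1$ factor. We do not settle that question for general $\sigma$-finite von Neumann algebras. The last section determines when each of two elements lies in the closed hull of the other.

Several of the tools are borrowed. The passage to $A^{**}$ follows \cite{NRS}, and Lemma \ref{compress} is a variant of Glimm's lemma. The tensor construction in \ref{coupling} and the Schur multipliers in \ref{undec} come from Haagerup and Musat \cite{HM1,HM2}. Noncommutative couplings are studied in \cite{GJNS}. The use of free independence to bound the length of an average is in the spirit of \cite{Oz}. Lemma \ref{patch} adapts the block tridiagonal method familiar from Weyl--von Neumann theorems.

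\section{Notations}

Throughout, $A$ is a unital $C^*$-algebra and $M$ is a von Neumann algebra.

(1) $U(A)$ is the unitary group, $T(A)$ is the set of tracial states and $\partial_eT(A)$ is its extreme boundary. For $\tau\in T(A)$, $\pi_\tau$ is the GNS representation and $M_\tau=\pi_\tau(A)''$.

(2) A \emph{trace} on $A$ is a lower semicontinuous, additive, positively homogeneous map $\tau:A_+\to[0,\infty]$ with $\tau(a^*a)=\tau(aa^*)$. It need not be densely finite. We extend it linearly to the ideal spanned by the positive elements of finite trace. We write $\Tr_n$ for the non-normalized trace of $M_n$, and $e_{kl}$ for the matrix units.

(3) For $x=(x_1,\dots,x_d)\in A^d$ put $\|x\|=\max_j\|x_j\|$. Maps act on tuples entrywise, and $\uu(x)=\{u^*xu:u\in U(A)\}$. A bar denotes norm closure. We call $y\in A^d$ \emph{nuclear} if its entries lie in a nuclear $C^*$-subalgebra, which we may take to contain $1$.

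(4) For $x\in M^d$, $K_M(x)$ is the $\sigma$-weak closure of $\conv(\uu(x))$. If $M$ has a faithful normal tracial state, this is also the $\|\cdot\|_2$-closure. By Kaplansky's theorem, $\pi(U(A))$ is strong$^*$ dense in $U(\pi(A)'')$ for every representation $\pi$.

(5) For $f\in(A^*)^d$ put $f(x)=\re\sum_jf_j(x_j)$, $\|f\|=\sum_j\|f_j\|$ and
\[
h_x(f)=\sup\{f(u^*xu):u\in U(A)\}.
\]
The function $h_x$ is sublinear, unitarily invariant and $\|x\|$-Lipschitz. If $M$ has a semifinite trace $\Tr$, we write $\langle a,x\rangle=\re\sum_j\Tr(a_jx_j)$ for $a\in L^1(M)^d$.

(6) For a factor $M$, $J(M)$ is the norm closed ideal generated by the finite projections. Thus $J(M)=M$ in the finite case and $J(M)=0$ in type III.

(7) We write ucp for unital completely positive. A ucp map $\beta:M_n\to M$ has the form
\begin{equation}\label{choi}
\beta(c)=V^*(c\otimes1_n)V,\qquad V\in M_{n^2,1}(M),\quad V^*V=1.
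\end{equation}
To see this, take a square root of the positive matrix $[\beta(e_{kl})]$.

(8) An \emph{order zero map} is a completely positive contraction that preserves orthogonality. An order zero map $\psi:M_n\to M$ has the form $\psi(c)=\rho(c)\psi(1)$, with $\rho$ a homomorphism commuting with $\psi(1)$ \cite{WZ}. Order zero maps on $M_n$ lift along quotient maps, since the cone over $M_n$ is projective \cite{Lo}.

(9) $\RR$ is the hyperfinite II$_1$ factor and $\RR^\omega$ is its tracial ultrapower. We write $E_N$ for the trace preserving expectation onto $N$. Injective finite von Neumann algebras are hyperfinite \cite{Co}. Trace preserving embeddings of a separable hyperfinite algebra into $\RR^\omega$ are unitarily conjugate. If $F$ is a finite dimensional unital subalgebra of a finite factor $P$, then $(F'\cap P)'\cap P=F$. Hence
\begin{equation}\label{exp}
E_F(x)\in K_P(x)\quad\text{for all }x\in P^d.
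\end{equation}

(10) For $S,S'\subset M_n^d$ put $\Delta(S,S')=\sup_{c\in S}\dist(c,\conv S')$. This is $0$ if $S$ is empty.

\section{Preliminaries}

\begin{lemma}\label{factor}
Let $x,y\in A^d$ and $r=\dist(y,\conv(\uu(x)))$. Then
\[
r=\max_\pi\dist\big(\pi(y),K_{\pi(A)''}(\pi(x))\big),
\]
where $\pi$ runs through the factor representations of $A$. If $r>0$, there are such a $\pi$ and a normal $f$ on $\pi(A)''$ with $\|f\|=1$ and $f(\pi(y))-h_{\pi(x)}(f)=r$.
\end{lemma}

\begin{proof}
Each distance on the right is at most $r$, so it suffices to prove the last assertion. The function $\Gamma(f)=f(y)-h_x(f)$ on $(A^*)^d$ is concave and weak$^*$ upper semicontinuous, and $\Gamma(f)\le r\|f\|$. By the Hahn--Banach theorem the set
\[
S=\{f:\|f\|\le1,\ \Gamma(f)\ge r\}
\]
is nonempty. It is convex and weak$^*$ compact. Let $f$ be an extreme point, regarded as a normal functional on $A^{**}$.

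For a central projection $z\in A^{**}$, put $f'=f(z\,\cdot)$ and $f''=f-f'$. Since $h_x$ can be computed over $U(A^{**})$, both the norm and $\Gamma$ are additive for this decomposition. Hence $\Gamma(f')=r\|f'\|$ and $\Gamma(f'')=r\|f''\|$. If both parts were nonzero, $f$ would be a proper convex combination of two distinct points of $S$. So the central support $z$ of $f$ is a minimal central projection. Take $\pi(a)=za$.
\end{proof}

\begin{lemma}\label{compress}
Let $M$ be an infinite factor and let $\varphi:M\to M_n$ be ucp with $\varphi(J(M))=0$. Let $\mathcal F\subset M$ be finite, let $e$ be a $\sigma$-finite projection, let $q$ be a finite projection and let $\ep>0$. Then there are $w_1,\dots,w_n\in M$ such that
\[
w_k^*w_l=\dt_{kl}e,\qquad qw_k=0,\qquad\|w_k^*aw_l-\varphi(a)_{kl}e\|<\ep\quad(a\in\mathcal F).
\]
\end{lemma}

\begin{proof}
Assume $1\in\mathcal F$, and put $J=J(M)$ and $B=M/J$. The closed ideals of a factor are totally ordered, so $B$ is prime. Every nonzero hereditary subalgebra of $B$ contains the image of an infinite projection, and is therefore noncommutative. So $B$ and $M_n(B)$ are prime and antiliminal. The pure states of such an algebra are dense in its state space \cite[11.2.4]{Di}.

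Apply this to the state $[a_{kl}]\mapsto\frac1n\sum\varphi(a_{kl})_{kl}$ of $M_n(B)$. Given $\dt>0$, we get an irreducible representation $\sigma$ of $M$ vanishing on $J$, and vectors $\xi_k$, with
\[
|\langle\sigma(a)\xi_l,\xi_k\rangle-\varphi(a)_{kl}|<\dt\qquad(a\in\mathcal F).
\]
Fix a unit vector $\xi$, with pure state $\rho$. By Kadison's transitivity theorem there are $r_k\in(1-q)M$ with $\sigma(r_k)\xi=\xi_k$.

By excision \cite{AAP}, there is $c\in B_+$ of norm one with $\|c(g-\rho(g))c\|<\dt$ in $B$ for all $g=r_k^*ar_l$, $a\in\mathcal F$. Let $p$ be the spectral projection for $[1/2,1]$ of a positive contraction lifting $c$. Then $p$ is infinite, and $p(g-\rho(g))p$ has norm less than $4\dt$ modulo $J$. After removing a finite subprojection from $p$, this norm is less than $4\dt$ in $M$.

As $p$ is infinite and $e$ is $\sigma$-finite, there is $t$ with $t^*t=e$ and $tt^*\le p$. The elements $w_k'=r_kt$ satisfy $\|w_k'^*aw_l'-\varphi(a)_{kl}e\|<5\dt$. For small $\dt$, the row $w=w'(w'^*w')^{-1/2}$ has the required properties.
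\end{proof}

\begin{lemma}\label{inner}
Let $M$ and $\varphi$ be as in \ref{compress}, and let $\beta:M_n\to M$ be ucp. Then $\beta(\varphi(x))\in K_M(x)$ for all $x\in M^d$.
\end{lemma}

\begin{proof}
Let $f$ be normal, and choose a $\sigma$-finite projection $e$ with $f=f(e\cdot e)$. Take $V$ as in \eqref{choi}. Let $e'$ be a $\sigma$-finite projection dominating the ranges of the entries of $Ve$. Apply \ref{compress} to $\varphi\otimes1_n$ and $e'$ to get a row $w$. Then $v=wVe$ satisfies $v^*v=e$, and $v^*xv$ is as close to $e\beta(\varphi(x))e$ as we wish.

If $e$ is finite, $v$ extends to a unitary. Otherwise choose $e_i\uparrow e$ with $e-e_i\sim e$. Then $1-e_i\sim1\sim1-ve_iv^*$, so $ve_i$ extends to a unitary $u_i$, and $u_ie\to v$ strongly. In both cases $f(v^*xv)\le h_x(f)$. Hence $f(\beta(\varphi(x)))\le h_x(f)$ for all normal $f$, and the Hahn--Banach theorem applies.
\end{proof}

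The next lemma shows that a nuclear tuple need only be tested against matrices.

\begin{lemma}\label{fd}
Let $M$ be a semifinite factor, let $y\in M^d$ be nuclear, let $f$ be normal and let $\ep>0$. There are a homomorphism $\theta:M_n\to M$, with $\theta(1)$ nonzero and finite, and $b\in M_n^d$, such that $g=\langle\theta(b),\cdot\,\rangle$ satisfies
\[
g(y)>f(y)-\ep,\qquad\|g\|\le\|f\|+\ep,\qquad h_x(g)\le h_x(f)+\ep\|x\|\quad(x\in M^d).
\]
\end{lemma}

\begin{proof}
Write $f=\langle a,\cdot\,\rangle$. We may make small perturbations of $a$ in $L^1$. We may also replace $a$ by an element of the closed convex hull of its unitary orbit, provided $\langle a,y\rangle$ changes little. In type I, it suffices to perturb $a$ to have finite rank. So let $M$ be of type II, and put $J=J(M)$.

Let $D\ni1$ be a nuclear subalgebra containing $y$. Then $N=D''$ is injective. Let $z$ be the central projection of $N$ such that $Nz$ is the $\sigma$-weak closure of $D\cap J$. It is the supremum of projections in $N$ of finite trace. Replace $a$ by $zaz+(1-z)a(1-z)$, which does not change $\langle a,y\rangle$. After a perturbation, $a=a'+a''$ is bounded, with
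\[
a'=pa'p,\qquad a''=ea''e.
\]
Here $p\in Nz$ and $e\le1-z$ are projections of finite trace.

The algebra $pNp$ is hyperfinite. Choose a finite dimensional unital subalgebra $F_1\subset pNp$ such that $E_{F_1}(pyp)$ is close to $pyp$ in $\|\cdot\|_2$. Then $\langle E_{F_1}(a'),y\rangle$ is close to $\langle a',y\rangle$.

Suppose $e\neq0$, so that $M$ is infinite. The map $c\mapsto ece$ on $D$ factors through the nuclear algebra $D/(D\cap J)\subset M/J$. By Arveson's extension theorem there are ucp maps $\varphi:M\to M_k$ and $\beta:M_k\to eMe$ such that $\varphi(J)=0$ and $\beta(\varphi(y))$ is close to $eye$ in norm. Take $V$ for $\beta$ as in \eqref{choi}. Apply \ref{compress} to $\varphi\otimes1_k$, $e$ and $q=p$, to get a row $w$. Put
\[
v=wV,\qquad F_2=wM_{k^2}w^*,\qquad Y=w(\varphi(y)\otimes1_k)w^*\in F_2^d.
\]
The compression of $y$ to $ww^*$ is close to $Y$ in norm, and hence so is its expectation onto $F_2$. Therefore $\langle E_{F_2}(va''v^*),y\rangle$ is close to
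\[
\langle a'',v^*Yv\rangle=\langle a'',\beta(\varphi(y))\rangle,
\]
and so to $\langle a'',y\rangle$. If $e=0$, put $v=0$ and $F_2=0$.

The partial isometry $p+v$ has finite support and extends to a unitary. So $a$ is unitarily conjugate to $a'+va''v^*$. By \eqref{exp}, applied in the two orthogonal corners, we may replace $a$ by $E_{F_1}(a')+E_{F_2}(va''v^*)$. This tuple lies in $F=F_1\oplus F_2$.

Finally, cut $F$ by a projection of its commutant with almost full trace, so that all its minimal projections have rational trace. The resulting algebra is contained in a full matrix algebra with the same unit.
\end{proof}

\begin{lemma}\label{oz}
Let $M$ be a semifinite factor and let $\theta:M_n\to M$ be a homomorphism with $\Tr(\theta(e_{11}))=1$.

{\rm(1)} Let $b\in M_n^d$, $x\in M^d$ and $g=\langle\theta(b),\cdot\,\rangle$. There is a constant $C$ such that every order zero map $\psi:M_n\to M$ with $s=\Tr(\psi(e_{11}))<\infty$ satisfies
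\[
\langle\psi(b),x\rangle\le h_x(g)+C|1-s|.
\]

{\rm(2)} Let $B\ni1$ be a weakly dense $C^*$-subalgebra of $M$ with $B\cap J(M)\ne0$. Then there are order zero maps $\psi_i:M_n\to B$ which converge pointwise to $\theta$ in $L^1(M)$.
\end{lemma}

\begin{proof}
(1) Put $h=\psi(e_{11})$. There is a homomorphism $\rho:M_n\to M$ with $h\le p:=\rho(e_{11})$ and $\psi(e_{kl})=\rho(e_{k1})h\rho(e_{1l})$. Since $\theta$ exists, we can add an orthogonal summand to $\rho$, if necessary, so that $\Tr(p)\ge1$. Then $\langle\psi(b),x\rangle=\Tr(ha)$, where
\[
a=\re\sum_{j,k,l}(b_j)_{kl}\,\rho(e_{1l})x_j\rho(e_{k1})\in pMp,
\qquad\|a\|\le C:=\|x\|\sum_{j,k,l}|(b_j)_{kl}|.
\]
Choose a positive contraction $h'\in pMp$ of trace one with $h'\le h$ or $h'\ge h$. Then $\|h-h'\|_1=|1-s|$. By Ky Fan's maximum principle, $\Tr(h'a)$ is at most the supremum of $\Tr(qa)$ over the projections $q\le p$ of trace one. For each such $q$, the homomorphism $e_{kl}\mapsto\rho(e_{k1})q\rho(e_{1l})$ is unitarily conjugate to $\theta$. So $\Tr(qa)\le h_x(g)$.

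(2) The ideal $B\cap J(M)$ is weakly dense in $M$. Hence there is $c\in B_+$ whose support projection $p$ satisfies $n\le\Tr(p)<\infty$. Write $\theta=u\theta'(\cdot)u^*$, with $u\in U(M)$ and $\theta'(1)\le p$. The bounded $\|\cdot\|_2$-convergent sequences in $\overline{cBc}$ form a $C^*$-algebra, which maps onto $pMp$ by Kaplansky's theorem. Lifting $\theta'$ gives order zero maps $\psi_i':M_n\to\overline{cBc}$ converging to $\theta'$ in $L^1$. Choose $u_i\in U(B)$ with $\|(u_i-u)p\|_2\to0$, and put $\psi_i=u_i\psi_i'(\cdot)u_i^*$.
\end{proof}

\section{Matrix ranges and the distance formula}

\begin{definition}\label{ranges}\rm
Let $x\in A^d$. For a proper closed ideal $I$ of $A$, put
\[
W_n^I(x)=\{\varphi(x):\ \varphi:A\to M_n\text{ ucp},\ \varphi(I)=0\}.
\]
This set is compact and convex. We write $W_n(x)$ when $I=0$.

Let $\tau$ be a trace on $A$, and let $\psi:M_n\to A$ be an order zero map with $\tau(\psi(e_{11}))=1$. Define $\psi^\tau:A\to M_n$ by
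\[
\Tr_n(c\,\psi^\tau(a))=\tau(\psi(c)a)\qquad(c\in M_n,\ a\in A).
\]
The \emph{tracial matrix range} $W_n^\tau(x)$ is the set of all the tuples $\psi^\tau(x)$. It may be empty.
\end{definition}

The map $\psi^\tau$ is ucp. Indeed, $\psi^\tau(a)=[\tau(v_k^*av_l)]$ with $v_k=\psi^{1/2}(e_{k1})$, and $\tau(v_k^*v_l)=\dt_{kl}$. For a self-adjoint matrix $x$ and $\tau=\Tr/k$, the set $W_1^\tau(x)$ is an interval. Its endpoints are the mean of the $k$ smallest eigenvalues and the mean of the $k$ largest.

\begin{lemma}\label{infinite}
Let $\pi$ be a factor representation of $A$ with kernel $I$, and put $M=\pi(A)''$. Suppose $\pi(A)\cap J(M)=0$. If $x,y\in A^d$ and $y$ is nuclear, then
\[
\dist\big(\pi(y),K_M(\pi(x))\big)\le\sup_n\Delta(W_n^I(y),W_n^I(x)).
\]
\end{lemma}

\begin{proof}
Let $\dt$ be the right hand side and let $\ep>0$. Since $\pi(y)$ is nuclear, there are ucp maps $\alpha:\pi(A)\to M_n$ and $\beta:M_n\to M$ with $\|\beta\alpha(\pi(y))-\pi(y)\|<\ep$. As $\alpha(\pi(y))\in W_n^I(y)$, there is a ucp map $\varphi:\pi(A)\to M_n$ with $\|\varphi(\pi(x))-\alpha(\pi(y))\|\le\dt$.

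The algebra $\pi(A)$ embeds in $M/J(M)$, so $\varphi$ extends to a ucp map on $M$ vanishing on $J(M)$. By \ref{inner}, $\beta\varphi(\pi(x))\in K_M(\pi(x))$. This tuple is within $\dt+\ep$ of $\pi(y)$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a unital $C^*$-algebra and let $x,y\in A^d$, with $y$ nuclear. Then
\[
\dist\big(y,\conv(\uu(x))\big)=\sup_{n,I,\tau}\max\big\{\Delta(W_n^I(y),W_n^I(x)),\ \Delta(W_n^\tau(y),W_n^\tau(x))\big\}.
\]
Here $n\ge1$, $I$ runs through the proper closed ideals of $A$, and $\tau$ runs through the traces.
\end{theorem}

\begin{proof}
Call the two sides $r$ and $\dt$. Each range is defined by a family of ucp maps $A\to M_n$ which is invariant under inner automorphisms of $A$. Each map in the family therefore sends $\conv(\uu(x))$ into the convex hull of the corresponding range of $x$. So $\dt\le r$.

Suppose $r>0$. Take $\pi$ and $f$ from \ref{factor}, and put $M=\pi(A)''$. If $\pi(A)\cap J(M)=0$, then $r\le\dt$ by \ref{infinite}.

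Otherwise $M$ is semifinite. Let $\ep>0$, and apply \ref{fd} to $\pi(y)$ and $f$ to get $\theta$, $b$ and $g$. Normalize the trace so that $\Tr(\theta(e_{11}))=1$. Then $\|g\|=\sum_j\Tr_n|b_j|$. The function $\tau=\Tr\circ\pi$ is a trace on $A$. By \ref{oz}(2) and lifting, there are order zero maps $\psi_i:M_n\to A$ with $\pi\circ\psi_i\to\theta$ in $L^1$. In particular, $s_i=\tau(\psi_i(e_{11}))\to1$.

Put $\tau_i=\tau/s_i$. The tuple $\psi_i^{\tau_i}(y)$ is within $\dt$ of the convex hull of $W_n^{\tau_i}(x)$. Pairing with $b$ and using \ref{oz}(1), we obtain
\begin{align*}
\langle\pi\psi_i(b),\pi(y)\rangle
&\le\sup\big\{\langle\pi\psi(b),\pi(x)\rangle:\ \psi\text{ order zero},\ \tau(\psi(e_{11}))=s_i\big\}+s_i\dt\|g\|\\
&\le h_{\pi(x)}(g)+C|1-s_i|+s_i\dt\|g\|.
\end{align*}
In the limit, $g(\pi(y))-h_{\pi(x)}(g)\le\dt(1+\ep)$. Hence
\[
r=f(\pi(y))-h_{\pi(x)}(f)\le\dt(1+\ep)+\ep+\ep\|x\|.
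\]
Let $\ep\to0$.
\end{proof}

\begin{corollary}
Let $A$ be a unital nuclear $C^*$-algebra and let $x,y\in A^d$. Then $y\in\hull{x}$ if and only if
\[
W_n^I(y)\subset W_n^I(x)\quad\text{and}\quad W_n^\tau(y)\subset\overline{\conv W_n^\tau(x)}
\]
for all $n$, $I$ and $\tau$.
\end{corollary}

\section{Simple $C^*$-algebras}

\begin{theorem}\label{simple}
Let $A$ be a unital simple $C^*$-algebra and let $x,y\in A^d$, with $y$ nuclear. If $T(A)\neq\emptyset$, then
\[
\dist\big(y,\conv(\uu(x))\big)=\max_{\tau\in\partial_eT(A)}\dist\big(\pi_\tau(y),K_{M_\tau}(\pi_\tau(x))\big).
\]
If $T(A)=\emptyset$, the distance is $\sup_n\Delta(W_n(y),W_n(x))$.
\end{theorem}

\begin{proof}
Put $\dt=\sup_n\Delta(W_n(y),W_n(x))$. The finite factor representations of $A$ are, up to quasi-equivalence, the $\pi_\tau$ with $\tau\in\partial_eT(A)$. Since $A$ is simple and unital, every other factor representation satisfies the hypothesis of \ref{infinite}. So it contributes at most $\dt$ to the maximum in \ref{factor}. Together with \ref{main}, this proves the second assertion.

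Now let $\tau\in\partial_eT(A)$ and $c\in K_{M_\tau}(\pi_\tau(x))$. By compactness, $c=\Phi(\pi_\tau(x))$ for a ucp map $\Phi$ on $M_\tau$. As $\pi_\tau$ is faithful, any ucp map $\alpha:A\to M_n$ extends to $M_\tau$. Then $\alpha(c)\in W_n(x)$ and $\|\alpha(y)-\alpha(c)\|\le\|\pi_\tau(y)-c\|$. Thus $\dt\le\dist(\pi_\tau(y),K_{M_\tau}(\pi_\tau(x)))$, and the first assertion follows from \ref{factor}.
\end{proof}

For normal $x$ and $y$, this reduces the problem in every unital simple $C^*$-algebra with a tracial state to the known case of finite factors (\cite{Hi}, \cite{AM}). We now turn to general tuples. The \emph{distribution} of $x$ under $\tau$ is the family of numbers $\tau(P(x))$, where $P$ runs through the noncommutative $*$-polynomials.

\begin{lemma}\label{coupling}
Let $x,y\in\RR^d$, and let $N\subset\RR$ be a unital von Neumann subalgebra containing $y$. Then $y\in K_\RR(x)$ if and only if $E_N(x')=y$ for some tuple $x'$ in $\RR^\omega$ with the same distribution as $x$.
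\end{lemma}

\begin{proof}
Suppose that $\sum_it_{i,n}u_{i,n}^*xu_{i,n}\to y$ in $\|\cdot\|_2$. Choose partitions of unity $(p_{i,n})_i$ in $\RR$ by projections of trace $t_{i,n}$. Put $U_n=\sum_iu_{i,n}\otimes p_{i,n}$. The tuple
\[
x'=(U_n^*(x\otimes1)U_n)_n\quad\text{in}\quad(\RR\bar\otimes\RR)^\omega\cong\RR^\omega
\]
has the distribution of $x$, and $E_{\RR\otimes1}(x')=y\otimes1$. The embedding of $\RR$ as $\RR\otimes1$ is conjugate to the standard one. This proves necessity.

Conversely, $W^*(x)$ is hyperfinite, so $x'=(u_n^*xu_n)_n$ for some unitaries $u_n\in\RR$. Let $F$ be a finite dimensional unital subalgebra of $N$. By \eqref{exp},
\[
E_F(y)=E_F(x')=\lim_{n\to\omega}E_F(u_n^*xu_n)\in K_\RR(x).
\]
Since $N$ is hyperfinite, $y\in K_\RR(x)$.
\end{proof}

\begin{theorem}\label{law}
Let $A$ be a unital separable simple nuclear infinite dimensional $C^*$-algebra with $T(A)\ne\emptyset$, and let $x,y\in A^d$. The following are equivalent:

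{\rm(1)} $y\in\hull{x}$;

{\rm(2)} $\pi_\tau(y)\in K_{M_\tau}(\pi_\tau(x))$ for every $\tau\in\partial_eT(A)$;

{\rm(3)} for every $\tau\in\partial_eT(A)$ there are tuples $x',y'$ in $\RR^\omega$, having the distributions of $x$ and of $y$ under $\tau$ respectively, such that $E_{W^*(1,y')}(x')=y'$.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is contained in \ref{simple}. Each $M_\tau$ is isomorphic to $\RR$, and in (3) we may conjugate $y'$ to $\pi_\tau(y)$. So (2) and (3) are equivalent by \ref{coupling}.
\end{proof}

\begin{corollary}\label{birk}
Let $A$ be as in \ref{law} and let $\Phi:A\to A$ be ucp. The following are equivalent:

{\rm(1)} $\Phi$ is a point-norm limit of convex combinations of inner automorphisms;

{\rm(2)} for each $\tau\in\partial_eT(A)$ there are unital homomorphisms $\theta_1,\theta_2:A\to\RR^\omega$, both inducing $\tau$, such that
\[
\tau(\Phi(a)c)=\tau_{\RR^\omega}(\theta_1(a)\theta_2(c))\qquad(a,c\in A).
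\]
In particular, {\rm(1)} holds for every unital endomorphism which fixes all tracial states.
\end{corollary}

\begin{proof}
Assume (1). With $U_n$ as in the proof of \ref{coupling}, take $\theta_1(a)=(U_n^*(\pi_\tau(a)\otimes1)U_n)_n$ and $\theta_2(a)=\pi_\tau(a)\otimes1$.

Assume (2), and let $x$ be any tuple. Then $x'=\theta_1(x)$ and $y'=\theta_2(\Phi(x))$ satisfy condition (3) of \ref{law}. So $\Phi(x)\in\hull{x}$, which gives (1). For an endomorphism $\Phi$, take $\theta_1=\pi_\tau\circ\Phi$ and $\theta_2=\pi_\tau$.
\end{proof}

We next show that nuclearity cannot be dropped, even for the algebras considered in \cite{HL}. See \cite{Li} for tracial rank zero. Exact non-nuclear simple examples were constructed by Dadarlat \cite{Da}.

\begin{theorem}\label{converse}
Let $A$ be a unital separable simple exact infinite dimensional $C^*$-algebra with tracial rank zero. Conditions {\rm(1)} and {\rm(2)} of \ref{law} are equivalent for all tuples $x,y$ if and only if $A$ is nuclear.
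\end{theorem}

\begin{proof}
Suppose that (2) implies (1). Let $a=(a_1,\dots,a_d)$ be self-adjoint contractions with $a_1=1$. Let $0<\ep<1$ and $\lambda=\sqrt\ep$. Represent $A$ faithfully on $H$. By exactness, there are ucp maps $\alpha:A\to M_k$ and $\beta:M_k\to B(H)$ with $\|\beta\alpha(a)-a\|<\ep$. Put $m=k+2d$. Let $\epsilon_j^\pm$ be the minimal projections of $\C^{2d}$, and put
\[
S_j=d\lambda(\epsilon_j^+-\epsilon_j^-),\qquad Z=\alpha(a)\oplus S\in M_m^d.
\]
Any self-adjoint $d$-tuple $s$ with $\|s\|\le\lambda$ is the image of $S$ under a ucp map, namely $\epsilon_j^\pm\mapsto(\lambda\pm s_j)/(2d\lambda)$.

The algebra $A$ contains a copy of $M_{2m}$. So there are orthogonal nonzero homomorphisms $\theta,\theta':M_m\to A$ which are interchanged by a symmetry $u\in A$. By tracial rank zero, there are a projection $q$ and a finite dimensional subalgebra $F$ with unit $1-q$ such that
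\[
\|qa-aq\|<\ep,\qquad\dist((1-q)a(1-q),F^d)<\ep,\qquad m\tau(q)\le\tau(\theta(e_{11}))
\]
for all $\tau\in T(A)$. By comparison of projections, there is $t\in A$ with $t^*t=q$ and $tt^*\le1-q$. Put
\[
x=\theta(Z)-\theta'(Z),\qquad y=(1-\lambda)(qaq-tqaqt^*).
\]

We verify (2). Fix $\tau\in\partial_eT(A)$ and regard $A$ as a subalgebra of $M_\tau$. This factor is hyperfinite, hence injective. So there is a ucp map $M_k\to qM_\tau q$ sending $\alpha(a)$ to within $\ep$ of $qaq$. Combine it, with weights $1-\lambda$ and $\lambda$, with a suitable ucp map on $\C^{2d}$. This gives a ucp map $\gamma:M_m\to qM_\tau q$ with $\gamma(Z)=(1-\lambda)qaq$ exactly.

The projection $\theta(e_{11})$ dominates $m$ orthogonal copies of $q$. Hence \eqref{choi} gives $v\in M_\tau$ with $v^*v=q$, $vv^*\le\theta(1)$ and $v^*\theta(\cdot)v=\gamma$. Put $r=vv^*$, $r'=uru$ and $p=1-r-r'$. The pinching $rxr+r'xr'+pxp$ is an average of unitary conjugates of $x$. Since $p$ commutes with $u$ and $uxu=-x$, a further average with the unitary $r+r'+pu$ removes $pxp$. What remains is
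\[
rxr+r'xr'=v\gamma(Z)v^*-uv\gamma(Z)v^*u,
\]
which is unitarily conjugate to $y$. So (2) holds.

By (1), some convex combination $\Phi$ of inner automorphisms of $A$ has $\|\Phi(x)-y\|<\ep$. Let $\Psi$ and $\Psi'$ be the restrictions to $M_k$ of $q\Phi\theta(\cdot)q$ and $q\Phi\theta'(\cdot)q$. Then
\[
\|\Psi\alpha(a)-\Psi'\alpha(a)-qaq\|\le\eta:=\ep+(d+1)\lambda.
\]
Since $\Psi(1)\le q$, the first coordinate gives $\|\Psi'(1)\|\le\eta$. Hence $\|\Psi\alpha(a)-qaq\|\le2\eta$. Let $E:A\to F$ be compression by $1-q$ followed by a conditional expectation onto $F$. Then $E+\Psi\alpha$ is a completely positive contraction which factors through $F\oplus M_k$, and it moves $a$ by at most $2\eta+3\ep$. So $A$ is nuclear.

The converse is \ref{law}.
\end{proof}

We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} in its synchronous form (see also \cite{GH}). From a Turing machine one can compute finite sets of questions $s$ and answers $a$, and rational numbers $\lambda_{s,a,s',a'}$, with the following property. The maximum of
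\begin{equation}\label{game}
\sum\lambda_{s,a,s',a'}\,\tau(p_{s,a}p_{s',a'}),
\end{equation}
over all projections $p_{s,a}\in\RR^\omega$ with $\sum_ap_{s,a}=1$ for each $s$, is $1$ if the machine halts and is at most $1/2$ otherwise.

\begin{theorem}\label{undec}
Let $A$ be the CAR algebra. No algorithm decides, given two matrices $x,y\in M_{2^k}\subset A$ with entries in $\mathbb Q[i]$, whether $y\in\hull{x}$ in $A$.
\end{theorem}

\begin{proof}
Let $n=2^k$. Let $\mathcal G_n$ be the compact convex set of matrices $[\tau(u_i^*u_j)]$, where $u_1,\dots,u_n\in U(\RR^\omega)$. Put $H=\operatorname{diag}(1,\dots,n)$ and $L=\sum_{i,j}e_{ij}$. For a self-adjoint matrix $B$ with unit diagonal, we claim that
\begin{equation}\label{gram}
H+iB\in\hull{H+iL}\iff B\in\mathcal G_n.
\end{equation}
By \ref{law} and \ref{coupling}, the left side holds exactly when there is a unital system of matrix units $(f_{ij})$ in $\RR^\omega=M_n\otimes P$ with
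\[
E_{M_n}\Big(\sum_jjf_{jj}\Big)=H,\qquad E_{M_n}\Big(\sum_{i,j}f_{ij}\Big)=B.
\]
Comparing $2$-norms, the first equation says that $f_{jj}=e_{jj}$ for all $j$. That is, $f_{ij}=e_{ij}\otimes u_i^*u_j$ for unitaries $u_j\in P\cong\RR^\omega$. The second equation then says that $B_{ij}=\tau(u_i^*u_j)$. This proves \eqref{gram}.

Suppose that the algorithm exists. The set $\mathcal G_n$ contains $1+\zeta e_{ij}+\bar\zeta e_{ji}$ for $i\ne j$ and $|\zeta|=1$. So it contains every self-adjoint $B$ with unit diagonal and $\sum_{i<j}|B_{ij}|\le1$. By convexity, testing the points of a fine rational grid then computes the maximum over $\mathcal G_n$ of any rational linear functional, to any given accuracy.

Given a Turing machine, consider unitaries $u_0$, $u_{s,a}$, $u'_{s,a}$, with dummy unitaries added to make their number a power of $2$. Impose the linear relations
\[
\frac{u_0-u_{s,a}}2=\frac{u_0-u'_{s,a}}{1-i},\qquad\sum_a\frac{u_0-u_{s,a}}2=u_0.
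\]
After left multiplication by $u_0^*$, we may assume $u_0=1$. An element $p$ is a projection exactly when $1-2p$ and $1-(1-i)p$ are both unitary, because the two corresponding circles meet in $\{0,1\}$. So the relations say that the $p_{s,a}=(1-u_{s,a})/2$ are projections with $\sum_ap_{s,a}=1$.

The sum of the squared $2$-norms of the defects in these relations is a rational linear functional $c\ge0$ on $\mathcal G_n$. On $\{c=0\}$, the quantity \eqref{game} is given by a rational linear functional $\ell$. By compactness, the maximum of \eqref{game} equals
\[
\inf_{K\in\mathbb N}\ \max_{\mathcal G_n}\,(\ell-Kc).
\]
So the machine runs forever exactly when one of these computable maxima is less than $3/4$. This would make non-halting recursively enumerable, which is false.
\end{proof}

If $B\ge0$, Schur multiplication by $B$ extends to a trace preserving ucp map on $A$ which sends $H+iL$ to $H+iB$. Positivity of $B$ is decidable. So the criterion of \cite{HL} fails for non-normal elements of the CAR algebra.

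\section{Norm closure and weak closure}

In this section, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. The tuples are not assumed to be nuclear. We first obtain a bounded number of unitaries which work off an arbitrarily small projection. We then join a sequence of such partial solutions.

\begin{lemma}\label{sample}
Suppose $M\cong M\bar\otimes\RR$. Let $x\in M^d$ with $\|x\|\le1$, and let $y\in K_M(x)$. For every $N\ge1$ and $\dt>0$, there are $w_1,\dots,w_N\in U(M)$ and a projection $q$ with $\tau(q)<\dt$ such that
\[
\Big\|\Big(y-\frac1N\sum_{k=1}^Nw_k^*xw_k\Big)(1-q)\Big\|\le\frac6{\sqrt N}.
\]
\end{lemma}

\begin{proof}
There are a decomposition $M=M_0\bar\otimes\RR$, a tuple of contractions $x_0\in M_0^d$ and unitaries $u_1,\dots,u_m\in M_0$ such that $x_0$ and $y_0=\frac1m\sum_iu_i^*x_0u_i$ are as close to $x$ and $y$ in $\|\cdot\|_2$ as we wish.

Let $G$ be the free product of $N$ copies of $\mathbb Z/m$. Let $p_{k,1},\dots,p_{k,m}$ be the minimal projections in the group algebra of the $k$-th copy. In $M_0\bar\otimes L(G)$ put
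\[
W_k=\sum_iu_i\otimes p_{k,i},\qquad X_k=W_k^*(x_0\otimes1)W_k-y_0\otimes1.
\]
Then $\|X_k\|\le2$, and the Fourier coefficients of $X_k$ are supported on the nontrivial elements of the $k$-th copy. Let $Q_k$ be the projection of $\ell^2(G)$ onto the reduced words beginning in the $k$-th copy. The $Q_k$ are mutually orthogonal, and $(1-Q_k)X_k(1-Q_k)=0$. Hence, entrywise,
\[
\Big\|\sum_kX_k\Big\|\le\Big\|\sum_kQ_kX_k\Big\|+\Big\|\sum_k(1-Q_k)X_kQ_k\Big\|\le4\sqrt N.
\]

The group $G$ is residually finite. Replace it by a finite quotient in which all words up to a large length remain distinct. Embed the group algebra of this quotient in $\RR$, preserving the trace, and let $w_k\in U(M)$ be the image of $W_k$. This does not change the moments of $Z=\frac1N\sum_kX_k$ up to any prescribed order $2l$. So the spectral projection of each $|Z_j|$ for $(5/\sqrt N,\infty)$ has trace at most $(4/5)^{2l}$. It follows that
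\[
y-\frac1N\sum_kw_k^*xw_k=z'+z'',
\]
where $\|z'\|\le5/\sqrt N$ and $\|z''\|_2$ is as small as we wish. Let $q$ be the join of the spectral projections of the $|z_j''|$ for $(1/\sqrt N,\infty)$.
\end{proof}

\begin{lemma}\label{patch}
Let $x,y\in M^d$ have norm at most one, and let $N\geq1$ and $\eta>0$. Suppose that for every $\dt>0$ there are $w_1,\dots,w_N\in U(M)$ and a projection $q$ with
\[
\tau(q)<\dt,\qquad\Big\|\Big(y-\frac1N\sum_iw_i^*xw_i\Big)(1-q)\Big\|\le\eta.
\]
Then, for every $L\ge1$, $y$ is within $\eta+2/\sqrt L$ in norm of an average of $NL$ unitary conjugates of $x$.
\end{lemma}

\begin{proof}
Put $K=9L$ and $C=1+4d+8N$. For each $k\ge0$, choose $w_{k,1},\dots,w_{k,N}$ and $q_k$ as in the hypothesis, with $\tau(q_k)\le2^{-k}C^{-(k+3)K}$. Put $z_k=y-\frac1N\sum_iw_{k,i}^*xw_{k,i}$.

\emph{Layers.} Let $S_m$ consist of the entries of $x$ and $y$, the $w_{k,i}$ with $(k-1)K\le m<(k+3)K$, and the adjoints of all these. It has at most $C-1$ elements. For $0\le m\le(k+3)K$, define projections $Q_m^k$ by descending recursion:
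\[
Q^k_{(k+3)K}=q_k,\qquad Q^k_m=Q^k_{m+1}\vee\bigvee_{s\in S_m}\operatorname{range}(sQ^k_{m+1}).
\]
Then $\tau(Q_m^k)\le2^{-k}$. Put $P_m=1$ for $m\le K$, and
\[
P_m=\bigvee\{Q_m^k:(k+3)K\ge m\}\qquad(m>K).
\]
The projections $P_m$ decrease to $0$, and $q_k\le P_{(k+3)K}$. Also $sP_{m+1}=P_msP_{m+1}$ for $s\in S_m$.

The \emph{layers} $E_m=P_m-P_{m+1}$ have sum $1$, and $E_m=0$ for $m<K$. Since each $S_m$ is closed under adjoints, we have
\begin{equation}\label{tri}
sE_m=(E_{m-1}+E_m+E_{m+1})sE_m\qquad(s\in S_{m-1}\cap S_{m+1}).
\end{equation}
This applies to the entries of $x$ and $y$ for all $m$. It applies to $w_{k,i}$ and $w_{k,i}^*$ for $kK\le m\le(k+2)K$.

\emph{Joining.} Fix $r\in\{0,\dots,L-1\}$, and put $c_k=kK+9r$ and
\[
B_k=\sum_{m=c_k+2}^{c_{k+1}-2}E_m,\qquad G_k=\sum_{m=c_k+5}^{c_{k+1}-5}E_m.
\]
By \eqref{tri}, for fixed $i$ the partial isometries $w_{k,i}B_k$ have mutually orthogonal ranges. As $M$ is finite, their sum extends to a unitary $U_{r,i}$.

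Three applications of \eqref{tri} show that the range of $w_{k,i}^*xw_{k,i}G_k$ lies under $B_k$, where $U_{r,i}$ agrees with $w_{k,i}$. Hence $U_{r,i}^*xU_{r,i}G_k=w_{k,i}^*xw_{k,i}G_k$. So the tuple
\[
Z_r=y-\frac1N\sum_iU_{r,i}^*xU_{r,i}
\]
satisfies $Z_rG_k=z_kG_k=B_kz_kG_k$. Since $G_kq_k=0$ and the $B_k$ are mutually orthogonal,
\[
\|Z_r(1-T_r)\|\le\eta,\qquad\text{where }T_r=1-\sum_kG_k.
\]

\emph{Averaging.} The projection $T_r$ is a sum of layers $E_m$ with $m$ within $4$ of $9r$ modulo $K$. Therefore $T_0,\dots,T_{L-1}$ are mutually orthogonal. As $\|Z_r\|\le2$, we get $\|\sum_rZ_rT_r\|\le2\sqrt L$. Thus $\|\frac1L\sum_rZ_r\|\le\eta+2/\sqrt L$.
\end{proof}

\begin{theorem}\label{mcduff}
Let $M$ be a $\sigma$-finite, finite von Neumann algebra with $M\cong M\bar\otimes\RR$, for instance a McDuff II$_1$ factor. Then $\hull{x}=K_M(x)$ for every $x\in M^d$. More precisely, for every $N\ge1$, each $y\in K_M(x)$ is within $8\|x\|/\sqrt N$ in norm of an average of $N^2$ unitary conjugates of $x$.
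\end{theorem}

\begin{proof}
Scale so that $\|x\|\le1$, and combine \ref{sample} with \ref{patch}, taking $L=N$.
\end{proof}

\begin{corollary}
For $x,y\in\RR^d$, one has $y\in\hull{x}$ if and only if $E_{W^*(1,y)}(x')=y$ for some tuple $x'$ in $\RR^\omega$ with the same distribution as $x$.
\end{corollary}

\begin{proof}
Combine \ref{mcduff} and \ref{coupling}.
\end{proof}

\section{Approximate unitary equivalence}

The following extends the results of \cite[Section 6]{HL} on mutual majorization to non-normal elements.

\begin{theorem}\label{mutual}
Let $A$ be a unital simple $C^*$-algebra with $T(A)\ne\emptyset$, and let $x,y\in A^d$ be nuclear. The following are equivalent:

{\rm(1)} $y\in\hull{x}$ and $x\in\hull{y}$;

{\rm(2)} $x$ and $y$ have the same distribution under every $\tau\in T(A)$.
\end{theorem}

\begin{proof}
Assume (1), and work in the Hilbert space $L^2(M_\tau)^d$. Then $\|x\|_2=\|y\|_2$. Since $y$ lies in the closed convex hull of $\uu(x)$,
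\[
\sup_u\re(u^*xu,y)\ge\|y\|_2^2.
\]
Hence $\inf_u\|u^*xu-y\|_2=0$, which gives (2).

Assume (2), and let $\tau\in\partial_eT(A)$. The tuples $\pi_\tau(x)$ and $\pi_\tau(y)$ generate hyperfinite subalgebras of the finite factor $M_\tau$, and they have the same distribution. So they are approximately unitarily equivalent in $\|\cdot\|_2$ (see \cite[Section 1]{Sc}). Now apply \ref{simple}.
\end{proof}

\begin{corollary}
Let $x$ and $y$ be elements of the universal UHF algebra $\mathcal Q$, and suppose that $C^*(1,x)$ satisfies the UCT. Then $y\in\hull{x}$ and $x\in\hull{y}$ if and only if $x$ and $y$ are approximately unitarily equivalent in norm.
\end{corollary}

\begin{proof}
Suppose that each element lies in the closed hull of the other. By \ref{mutual}, $x\mapsto y$ extends to a unital trace preserving embedding of $C^*(1,x)$ into $\mathcal Q$. This embedding agrees with the inclusion on $K_0$, because the trace is injective on $K_0(\mathcal Q)$.

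By \cite[Theorem D]{Sc}, for a separable unital exact UCT algebra with a faithful amenable trace, the unital trace preserving embeddings into $\mathcal Q$ are classified up to approximate unitary equivalence by $K_0$. This applies to $C^*(1,x)\subset\mathcal Q$. The converse is clear.
\end{proof}

\end{document}
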